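\documentclass[11pt,a4paper]{article}
\usepackage{lmodern,fullpage,amsmath,amsthm,amssymb,cite}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\pr}{\texttt{CCR}}
\newcommand{\opt}{\textsf{opt}}
\DeclareMathOperator{\area}{area}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\title{PTAS for scheduling with cardinality constraints\\ on uniformly related machines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study makespan minimization on uniformly related machines where each machine has, besides its speed, its own upper bound on the number of jobs it may receive. We give a deterministic PTAS that respects all of these bounds. We also prove that an EPTAS would imply $\mathrm{FPT}=\mathrm{W}[1]$, even if every bound equals two. The best approximation ratio previously known for this problem was $2$. For an arbitrary number of machines, approximation schemes were known only when all speeds are equal or when there are no bounds.
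\end{abstract}

\section{Introduction}

We study the non-preemptive scheduling of $n$ jobs on $m$ machines that differ both in speed and in the number of jobs they can accept. We call this problem \pr\ (Cardinality Constraints on Related machines). Job $j$ has a rational size $p_j>0$. Machine $i$ has a rational speed $s_i>0$ and an integer capacity $c_i$, where $1\le c_i\le n$ and $\sum_i c_i\ge n$. A \emph{schedule} assigns each job to a machine, and it is \emph{feasible} if every machine $i$ receives at most $c_i$ jobs. The \emph{work} of a machine is the total size of its jobs, and its \emph{load} is its work divided by its speed. We seek a feasible schedule that minimizes the largest load, called the makespan. The number of machines is part of the input. We write $\opt$ for the optimal makespan and $|I|$ for the encoding length of the instance.

An algorithm has approximation ratio $\rho$ if it returns, in polynomial time, a feasible schedule of makespan at most $\rho\cdot\opt$. A polynomial time approximation scheme (PTAS) achieves the ratio $1+\eps$ for every fixed $\eps>0$. The scheme is efficient (an EPTAS) if it runs in time $f(\eps)\cdot|I|^{O(1)}$ for a computable function $f$, so that the exponent does not depend on $\eps$.

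Without capacities the problem is well understood. Hochbaum and Shmoys gave approximation schemes for identical machines \cite{HS87} and for related machines \cite{HS88}, and Epstein and Sgall \cite{ES04} treated other objectives. Jansen \cite{J10} obtained an EPTAS for related machines, whose running time has since been improved several times \cite{JKV20,BBJMS23,U26}.

The problem with capacities and equal speeds is also well understood. Babel, Kellerer and Kotov \cite{BKK98} obtained the ratio $4/3$ for equal capacities. For arbitrary capacities, Zhang et al.\ \cite{ZWLL09} obtained the ratio $3$, Kellerer and Kotov \cite{KK11} obtained $3/2$, and Chen, Jansen, Luo and Zhang \cite{CJLZ16} gave an EPTAS. Online versions are studied in \cite{ELLMR22}.

Much less was known when speeds and capacities are both present. Saha and Srinivasan \cite{SS18} gave a $2$-approximation for unrelated machines with capacities, and to the best of our knowledge no smaller ratio was known for \pr. The usual simplifications for related machines are not available here. One cannot discard very slow machines or very small jobs, and one cannot move the jobs left over by a rounding procedure to the fastest machine, because that machine may have no free position.

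\paragraph{Our results.}
We determine the approximability of \pr.
\begin{itemize}
\item \pr\ has a deterministic PTAS with running time $|I|^{O(\eps^{-2}\log^2(1/\eps))}$ (Corollary \ref{cor:ptas}).
\item The scheme can be made efficient if the number of distinct speeds is a parameter, or if one fastest machine may exceed its capacity by $O(\eps^{-5})$ jobs (Theorem \ref{thm:milp}).
\item \pr\ has no EPTAS unless $\mathrm{FPT}=\mathrm{W}[1]$, even if $c_i=2$ for all $i$ (Theorem \ref{thm:hard}). Under this assumption, the efficient schemes of \cite{J10} and \cite{CJLZ16} therefore do not extend to \pr.
\end{itemize}

\paragraph{Outline of the scheme.}
In Section \ref{sec:structure} we restate \pr\ as a covering problem. Each machine offers slots, and for every size $p$ there must be as many slots of size at least $p$ as there are jobs of size at least $p$. We split the slots of a machine into a \emph{head}, consisting of a constant number of its largest slots, and a \emph{tail}. After enlarging a few slots in every tail, each size $p$ is of one of two kinds. Either its covering constraint has a surplus that absorbs rounding errors, or no tail of a sufficiently fast machine has a slot smaller than $p$. Sizes of the second kind cut the instance into blocks that interact only through a constant number of counters. In Section \ref{sec:LP} we describe each block by a linear program and find the cuts as a path in a graph. In Section \ref{sec:rounding} we round the solutions of these programs. Section \ref{sec:milp} treats the two efficient cases, and Section \ref{sec:hard} proves the lower bound.

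We use several known ideas. These are dual approximation \cite{HS87}, a graph that sweeps over the scales of the instance \cite{HS88,ES04}, counting the fractional coordinates of a vertex \cite{LST90}, and mixed-integer programs with few integer variables \cite{J10,CJLZ16}. The lower bound uses pairing elements similar to those in the reduction from \textsc{4-Partition} to \textsc{3-Partition} \cite{GJ79}.

\section{Guessing, rounding, and the structure of near optimal solutions}\label{sec:structure}

\paragraph{Parameters.}
Assume that $1/\eps\ge 8$ is an integer, and let $q=1+\eps$. Define
\[
H=\eps^{-6},\quad C=\eps^{-5},\quad R=\frac1\eps+3,\quad
\ell=\left\lceil\log_q\frac1\eps\right\rceil,\quad u=\lceil\log_q H\rceil,\quad v=7\ell .
\]
Then $\ell\le u<v$, and
\[
q^{-\ell}\le\eps,\qquad Cq^{-u}\le\eps,\qquad Hq^{-v}\le\eps .
\]
We have $\ell\ge\eps^{-1}\ln 8\ge R$. We also have $\ell\le\eps^{-2}$, since $q^{1/\eps^2}\ge 2^{1/\eps}\ge1/\eps$. Therefore
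\begin{equation}\label{eq:C}
\ell(R+v)\le 8\ell^2\le C .
\end{equation}
We index the machines so that $c_1\ge c_2\ge\dots\ge c_m$.

\paragraph{Guessing the makespan.}
If machine $i$ attains the makespan of an optimal schedule and $j$ is its largest job, then $p_j/s_i\le\opt\le np_j/s_i$. Hence one of the values $T=q^ap_j/s_i$, over all $i,j$ and all integers $0\le a\le\lceil\log_q n\rceil$, satisfies $\opt\le T\le q\cdot\opt$. We call such a value a \emph{correct guess}. The algorithm tries all these values and returns the best schedule it finds.

\paragraph{Rounding the instance.}
Round every job size up to an integer power of $q$. Let $T_i$ be $qs_iT$ rounded up to an integer power of $q$. For a correct guess, the rounded work of machine $i$ in an optimal schedule is at most $T_i$, and $T_i\le q^3s_i\opt$. From now on, sizes and work refer to the rounded instance.

Multiply all sizes and all the numbers $T_i$ by a common power of $q$, so that the minimum of the job sizes and the numbers $T_iq^{-v}$ equals $q$. Write $T_i=q^{t_i}$, so $t_i>v$, and let $L=\max_i t_i$. We reject the guess if some job is larger than $q^L$. The number $L$ is polynomial in $|I|$ and $1/\eps$.

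The integers $1,\dots,L$ are called \emph{levels}. Put $\pi_0=0$ and $\pi_k=q^k$ for $k\ge1$, and let $N_k$ be the number of jobs of size at least $\pi_k$.

\paragraph{Profiles.}
A \emph{profile} is a real vector $y$ with $y_1\ge\dots\ge y_L\ge0$. Its \emph{area} is
\[
\area(y)=\sum_{k=1}^L(\pi_k-\pi_{k-1})y_k .
\]
If $y_k$ counts the jobs of size at least $\pi_k$ in some set of jobs, then $\area(y)$ is the total size of that set. Increasing each of the first $k$ entries by at most $x$ increases the area by at most $x\pi_k$.

\begin{lemma}\label{lem:slots}
Let $y^1,\dots,y^m$ be integral profiles with $\sum_i y^i_k\ge N_k$ for all $k$. In polynomial time we can find a schedule in which every machine $i$ has at most $y^i_1$ jobs and work at most $\area(y^i)$.
\end{lemma}
\begin{proof}
Give machine $i$ exactly $y^i_k-y^i_{k+1}$ slots of size $\pi_k$, where $y^i_{L+1}=0$. It then has $y^i_1$ slots, of total size $\area(y^i)$. If the $j$-th largest job has size $\pi_k$, then at least $N_k\ge j$ slots have size at least $\pi_k$. So for every $j$ we can put the $j$-th largest job in the $j$-th largest slot.
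\end{proof}

\paragraph{Heads and tails.}
The machines with $t_i=t$ form \emph{class} $t$, and we ignore empty classes. The \emph{window} of class $t$ is $W_t=\{t-v+1,\dots,t\}$. Let $h_i=\min\{c_i,H\}$ and $d_i=c_i-h_i$. Machine $i$ is \emph{long} if $d_i>0$.

A \emph{head} of machine $i$ is an integral profile $g$ such that
\[
g_k=h_i\ \text{ for }k\le t_i-v,\qquad g_k=0\ \text{ for }k>t_i,\qquad \area(g)\le R\eps T_i .
\]
Let $G_i$ be the set of these heads, so $|G_i|\le(H+1)^v$. The \emph{budget} of $g$ is the integer $r(g)=R-\lceil\area(g)/(\eps T_i)\rceil$. It lies in $\{0,\dots,R\}$ and satisfies
\begin{equation}\label{eq:budget}
(1+2\eps)T_i\le\area(g)+r(g)\eps T_i\le(1+3\eps)T_i .
\end{equation}
All long machines of one class have the same heads, with the same budgets.

A \emph{tail} of machine $i$ with budget $r$ is a profile $z$, possibly fractional, such that
\[
z_1\le d_i,\qquad z_k=0\ \text{ for }k>t_i-u,\qquad \area(z)\le r\eps T_i .
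\]
The tail is \emph{full} at level $k$ if $z_k=d_i$, and it is then full at all lower levels. A machine that is not long has only the zero tail, which is full at every level.

The next lemma shows that, within a class, the larger budget can always be given to the machine with the larger capacity.

\begin{lemma}\label{lem:exchange}
Let $i<i'$ be long machines of one class, with tails $z$ and $z'$ of budgets $r<r'$, respectively. There are a tail $\hat z$ of $i$ with budget $r'$ and a tail $\hat z'$ of $i'$ with budget $r$ such that $\hat z+\hat z'=z+z'$. If $z$ and $z'$ are both full at some level, then so are $\hat z$ and $\hat z'$.
\end{lemma}
\begin{proof}
If $\area(z')\le r\eps T_i$, keep the pair $(z,z')$. Otherwise let $S=z+z'$, and consider the pair $(\min\{S,d_i\},\max\{S-d_i,0\})$, defined coordinatewise. Both pairs have sum $S$, and both satisfy the requirements on tails of $i$ and $i'$ other than the area bounds. The same is true of their convex combinations.

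Since $z'_k\le d_{i'}\le d_i$, we have $\max\{S_k-d_i,0\}\le z_k$ for all $k$. The second member of the second pair thus has area at most $r\eps T_i$. Hence some convex combination $(\hat z,\hat z')$ has $\area(\hat z')=r\eps T_i$, and then $\area(\hat z)=\area(S)-r\eps T_i\le r'\eps T_i$. Finally, $S_k=d_i+d_{i'}$ forces $\hat z_k=d_i$ and $\hat z'_k=d_{i'}$.
\end{proof}

\paragraph{Structured solutions.}
A \emph{structured solution} consists of a head $g^i$ and a tail $z^i$ with budget $r(g^i)$ for every machine $i$, together with a set $Z$ of levels containing $L$, such that the following conditions hold.
\begin{enumerate}
\item If $k\in Z$ and $k\le t_i-u$, then $z^i$ is full at level $k$.
\item The sum $\sum_i(g^i_k+z^i_k)$ is at least $N_k$ for $k\in Z$, and at least $N_k+C$ for $k\notin Z$.
\item If $i<i'$ are long machines of one class, then $r(g^i)\ge r(g^{i'})$.
\end{enumerate}

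\begin{lemma}\label{lem:structure}
For a correct guess there is a structured solution.
\end{lemma}
\begin{proof}
Fix an optimal schedule. Let $A_i$ consist of the $h_i$ largest jobs of machine $i$, or of all its jobs if it has fewer, and let $B_i$ consist of its remaining jobs. Then $|B_i|\le d_i$. If $B_i\neq\emptyset$, then $|A_i|=H$, so every job of $B_i$ has size at most $T_i/H$. This size is a power of $q$, so it is at most $\pi_{t_i-u}$.

Let $A_{ik}$ and $B_{ik}$ be the numbers of jobs of size at least $\pi_k$ in $A_i$ and in $B_i$. Define
\[
g^i_k=\begin{cases}h_i&k\le t_i-v,\\ A_{ik}&k>t_i-v,\end{cases}
\qquad\qquad
z^i_k=\begin{cases}\min\{d_i,B_{ik}+C\}&k\le t_i-u,\\ 0&k>t_i-u.\end{cases}
\]
These are profiles with $g^i_k\ge A_{ik}$ and $z^i_k\ge B_{ik}$, and
\[
\area(g^i)+\area(z^i)\le T_i+H\pi_{t_i-v}+C\pi_{t_i-u}\le(1+2\eps)T_i .
\]
Thus $g^i$ is a head, and by \eqref{eq:budget}, $z^i$ is a tail with budget $r(g^i)$.

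Let $Z$ be the set of levels $k$ at which every machine with $t_i-u\ge k$ has a full tail. Condition 1 holds by definition, and $L\in Z$ because no machine has $t_i-u\ge L$. The sum in Condition 2 is always at least $\sum_i(A_{ik}+B_{ik})=N_k$. If $k\notin Z$, then some machine with $t_i-u\ge k$ has $z^i_k<d_i$, and hence $z^i_k=B_{ik}+C$. This proves Condition 2.

As long as a pair $i<i'$ violates Condition 3, swap their heads and change their tails by Lemma \ref{lem:exchange}. This preserves Conditions 1 and 2. It also increases the bounded integer $\sum_i(m-i)r(g^i)$, so the process terminates.
\end{proof}

\section{The graph and its linear programs}\label{sec:LP}

We now build a directed acyclic graph. A path in this graph chooses the set $Z$, together with a summary of the heads in every class whose window meets $Z$. The remaining decisions are left to linear programs, one for each arc.

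\paragraph{Signatures.}
Suppose that a head $g^i$ is chosen for each machine of class $t$. The \emph{signature} of this choice lists the sums $\sum_{i:t_i=t}g^i_k$ for $k\in W_t$ and, for each $r$, the number of long machines of the class whose head has budget $r$. These are $v+R+1$ integers between $0$ and $mn$.

We compute all signatures of a class by adding its machines one at a time, trying every head for the new machine, and keeping one choice for each partial signature. The choice kept for a complete signature is its \emph{representative}. We permute the heads of the long machines in each representative so that it satisfies Condition 3.

\paragraph{Nodes.}
A node is a pair $(b,\sigma)$, where $b\in\{0,\dots,L\}$ and $\sigma$ assigns a signature to each class whose window contains $b$. There are at most $v$ such classes, so the number of nodes is at most
\begin{equation}\label{eq:nodes}
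(L+1)(mn+1)^{v(v+R+1)} .
\end{equation}
No window contains $0$, so exactly one node has $b=0$. A path from this node to a node with $b=L$ is called \emph{complete}.

\paragraph{Blocks.}
Consider nodes $(a,\sigma)$ and $(b,\sigma')$ with $a<b$, such that $\sigma$ and $\sigma'$ agree on the classes for which both are defined. Their \emph{block} is the set of levels $\{a+1,\dots,b\}$. Windows are intervals, so each class is of exactly one of the following kinds.
\begin{itemize}
\item It is \emph{pinned} if its window contains $a$ or $b$.
\item It is \emph{free} if its window lies strictly between $a$ and $b$.
\item It is \emph{high} if its window lies entirely above $b$.
\item It is \emph{low} if its window lies entirely below $a$.
\end{itemize}
For a machine $i$ of a pinned class, let $g^i$ be its head in the representative of the signature given by $\sigma$ or $\sigma'$.

Machine $i$ \emph{belongs} to the block if $a<t_i-u\le b$. Let $M'$ be the set of these machines. Since $t_i-u\in W_{t_i}$, the set $M'$ consists of all free classes and some of the pinned classes. For $i\notin M'$ and a level $k$ of the block, define the constant
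\[
K_{ik}=\begin{cases}
c_i&\text{if the class of $i$ is high,}\\
g^i_k+d_i&\text{if it is pinned and }t_i-u>b,\\
g^i_k&\text{if it is pinned and }t_i-u\le a,\\
0&\text{if it is low.}
\end{cases}
\]

\paragraph{Decision variables.}
For every $i\in M'$ and $g\in G_i$ there are a variable $x_{ig}\ge0$ and a vector $z^{ig}$ of $L$ non-negative variables. The variable $x_{ig}$ is the weight with which machine $i$ uses head $g$. The vector $z^{ig}$ is the tail that accompanies this head, multiplied by the same weight.

\paragraph{Constraints.}
Every machine of $M'$ uses a convex combination of heads with matching tails:
\begin{align}
&\sum_{g\in G_i}x_{ig}=1&&\forall i,\label{lp:one}\\
&d_ix_{ig}\ge z^{ig}_1\ge\dots\ge z^{ig}_L,\qquad z^{ig}_k=0\ \text{ for }k>t_i-u&&\forall i,g,\label{lp:shape}\\
&\area(z^{ig})\le r(g)\eps T_i\,x_{ig}&&\forall i,g.\label{lp:area}
\end{align}
Its tails are full below the block, and pinned classes use their representatives:
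\begin{align}
&z^{ig}_k=d_ix_{ig}&&\forall i,g\text{ and }1\le k\le a,\label{lp:full}\\
&x_{ig^i}=1&&\forall i\in M'\text{ in a pinned class}.\label{lp:pin}
\end{align}
Every level of the block is covered, with a surplus at all levels but the last:
\begin{equation}\label{lp:cover}
\sum_{i\notin M'}K_{ik}+\sum_{i\in M'}\sum_{g\in G_i}\bigl(x_{ig}g_k+z^{ig}_k\bigr)\ge
\begin{cases}N_k+C&a<k<b,\\ N_k&k=b.\end{cases}
\end{equation}
The objective, which we need only for the rounding, is to maximize
\[
\Phi=\sum_{i\in M'}\sum_{g\in G_i}(m-i)\,r(g)\,x_{ig}.
\]
The graph has an arc from $(a,\sigma)$ to $(b,\sigma')$ exactly when this linear program is feasible.

\begin{theorem}\label{thm:path}
If there is a structured solution, then the graph has a complete path.
\end{theorem}
\begin{proof}
Replace the heads of each class by the representative of their signature. This does not change the sum of the heads at any level. By Condition 3 it does not change the budget of any long machine, and the other machines have zero tails. The solution therefore remains structured.

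For each $b\in Z\cup\{0\}$, take the node that records the signatures of this solution. Let $a<b$ be consecutive elements of $Z\cup\{0\}$. For $i\in M'$ set $x_{ig^i}=1$ and $z^{ig^i}=z^i$, and set all other variables to zero. Constraints \eqref{lp:one}--\eqref{lp:area} and \eqref{lp:pin} hold by construction. Constraint \eqref{lp:full} is empty if $a=0$, and otherwise it follows from Condition 1 at level $a$.

Now let $i\notin M'$ and $a<k\le b$. If $t_i-u>b$, then $z^i_k=d_i$ by Condition 1 at level $b$. If $t_i-u\le a$, then $z^i_k=0$. Moreover, $g^i_k=h_i$ in a high class and $g^i_k=0$ in a low class. In every case $K_{ik}=g^i_k+z^i_k$, so \eqref{lp:cover} follows from Condition 2.
\end{proof}

\section{Rounding a complete path into a feasible schedule}\label{sec:rounding}

We round each class separately. A \emph{fractional choice} for a class is a non-negative solution $(x,z)$ of \eqref{lp:one}--\eqref{lp:area} for the machines of that class. Its \emph{supply} is the vector $\sum_i\sum_g(x_{ig}g+z^{ig})$. It is \emph{sorted} if there are no long machines $i<i'$ and heads $g,g'$ with $x_{ig}>0$, $x_{i'g'}>0$ and $r(g)<r(g')$.

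\begin{lemma}\label{lem:sorted}
A fractional choice that is not sorted can be changed on two long machines so that $\Phi$ increases, while the supply and all the sums $\sum_i x_{ig}$ stay the same. If \eqref{lp:full} holds before the change, then it holds after it.
\end{lemma}
\begin{proof}
Take $i,i',g,g'$ as in the definition, and let $\eta=\min\{x_{ig},x_{i'g'}\}$. Apply Lemma \ref{lem:exchange} to the tails $z=z^{ig}/x_{ig}$ and $z'=z^{i'g'}/x_{i'g'}$, obtaining $\hat z$ and $\hat z'$. Subtract $\eta(1,z)$ from $(x_{ig},z^{ig})$ and $\eta(1,z')$ from $(x_{i'g'},z^{i'g'})$. Add $\eta(1,\hat z)$ to $(x_{ig'},z^{ig'})$ and $\eta(1,\hat z')$ to $(x_{i'g},z^{i'g})$.

Constraints \eqref{lp:shape}--\eqref{lp:full} are homogeneous. Each subtraction scales a solution of these constraints, and each addition adds a solution, so they are preserved. Constraint \eqref{lp:one}, the sums $\sum_i x_{ig}$ and the supply are unchanged. The objective grows by $\eta(i'-i)(r(g')-r(g))>0$.
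\end{proof}

\begin{lemma}\label{lem:round}
Given a sorted fractional choice for class $t$, we can compute, in time polynomial in its size, integral profiles $y^i$ for the machines of the class with the following properties.
\begin{enumerate}
\item[(a)] $y^i_1\le c_i$ and $\area(y^i)\le(1+4\eps)T_i$ for every $i$.
\item[(b)] If $t-\ell<k\le t$, then $\sum_i y^i_k$ is at least the supply at level $k$ minus $R+v$. At every other level it is at least the supply.
\item[(c)] If $x$ is integral, then $\sum_i y^i_k$ is at least the supply at every level.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $z^i=\sum_g z^{ig}$. Call a long machine \emph{mixed} if it gives positive weight to heads of two different budgets. Associate with each long machine the interval between the smallest and the largest budget that it uses. The choice is sorted, so these subintervals of $[0,R]$ have disjoint interiors. Hence at most $R$ machines are mixed.

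If $x$ is not integral, we recompute it on the $m'$ machines that are not mixed, keeping the vectors $z^i$ fixed. A long machine may use any head with its current budget, and a machine that is not long may use any head. We impose non-negativity and \eqref{lp:one}, and we require that $\sum_i\sum_g x_{ig}g_k$ keeps its value for each of the $v$ levels $k\in W_t$. Outside $W_t$ this sum does not depend on $x$.

These constraints define a non-empty polytope with $m'+v$ equations, and we compute one of its vertices. The vertex has at most $m'+v$ positive coordinates, and each of the $m'$ machines has at least one. So at most $v$ of them use more than one head. Counting the mixed machines as well, at most $R+v$ machines of the class now use more than one head.

Put $\bar y^i=\sum_g x_{ig}g+z^i$. These profiles sum to the supply, and $\bar y^i_1\le h_i+d_i=c_i$. The inequality $\area(z^i)\le\sum_g x_{ig}r(g)\eps T_i$ still holds, so \eqref{eq:budget} gives $\area(\bar y^i)\le(1+3\eps)T_i$. Define
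\[
y^i_k=\lceil\bar y^i_k\rceil\ \text{ for }k\le t-\ell,\qquad\qquad
y^i_k=\lfloor\bar y^i_k\rfloor\ \text{ for }k>t-\ell .
\]
The vector $y^i$ is non-increasing, and $y^i_1\le c_i$ because $c_i$ is an integer. Its area exceeds that of $\bar y^i$ by at most $\pi_{t-\ell}\le\eps T_i$. This proves (a).

An entry can decrease only at a level $k$ with $t-\ell<k\le t$. At such a level $z^i_k=0$, since $u\ge\ell$. So the entry decreases only if machine $i$ uses more than one head, and then by less than $1$. This proves (b) and (c).
\end{proof}

\begin{theorem}\label{thm:round}
Given a complete path, we can compute a feasible schedule in which every machine $i$ has work at most $(1+4\eps)T_i$. The running time is polynomial in the sizes of the instance and of the linear programs.
\end{theorem}
\begin{proof}
Let $Z$ be the set of levels visited by the path, and compute an optimal solution of the linear program of each arc. The blocks partition the levels, so each machine belongs to exactly one block, together with its whole class. This gives one fractional choice for each class.

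Consider a class whose window meets $Z$. The nodes of the path whose levels lie in this window are consecutive, so they all give the class the same signature. The class is pinned in every block that its window meets, including the block to which it belongs. By \eqref{lp:pin}, its $x$ is integral and selects the representative of that signature, and in particular its choice is sorted. Every other class is free in the block to which it belongs. Its choice is sorted by Lemma \ref{lem:sorted} and optimality.

Let $Y^i=\sum_g(x_{ig}g+z^{ig})$, with the values taken from the block to which $i$ belongs. We claim that $Y^i_k=K_{ik}$ whenever $k$ lies in a block $\{a+1,\dots,b\}$ to which $i$ does not belong. The heads of $i$ contribute $h_i$, $g^i_k$ or $0$ at level $k$, according to whether its class is high, pinned or low for that block. If $t_i-u\le a$, the tails of $i$ contribute $0$. If $t_i-u>b$, then $i$ belongs to a block $\{a'+1,\dots,b'\}$ with $a'\ge b\ge k$, and by \eqref{lp:full} for that block its tails contribute $d_i$. This proves the claim.

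By \eqref{lp:cover}, the total supply is therefore at least $N_k$ for $k\in Z$, and at least $N_k+C$ for $k\notin Z$. Apply Lemma \ref{lem:round} to every class. Class $t$ can lose supply at level $k$ only if its window avoids $Z$ and $t-\ell<k\le t$. In that case $k\in W_t$, so nothing is lost at the levels of $Z$. At any other level at most $\ell$ classes lose supply, and by \eqref{eq:C} they lose at most $\ell(R+v)\le C$ in total. Hence $\sum_i y^i_k\ge N_k$ for all $k$, and Lemma \ref{lem:slots} gives the schedule.
\end{proof}

For a correct guess, Lemma \ref{lem:structure} and Theorems \ref{thm:path} and \ref{thm:round} yield a feasible schedule of the original instance with makespan at most $(1+4\eps)q^3\opt\le(1+10\eps)\opt$. To build the graph we solve at most one linear program for each pair of nodes. Each program has size polynomial in $|I|$ and $(H+1)^v$, and the number of nodes is bounded by \eqref{eq:nodes}. Since $R\le v=O(\eps^{-1}\log(1/\eps))$, rescaling $\eps$ gives our main result.

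\begin{corollary}\label{cor:ptas}
There is a deterministic PTAS for \pr\ with running time $|I|^{O(\eps^{-2}\log^2(1/\eps))}$.
\end{corollary}

\section{Two cases with an efficient scheme}\label{sec:milp}

The graph is needed because an unbounded number of classes may have to be rounded without any loss. When there are only a few such classes, a single mixed-integer linear program suffices.

\begin{theorem}\label{thm:milp}
A schedule of makespan at most $(1+\eps)\opt$ can be computed under either of the following guarantees, where $f$ is a computable function.
\begin{enumerate}
\item[(a)] The schedule is feasible, and the running time is $f(\eps,\kappa)\cdot|I|^{O(1)}$, where $\kappa$ is the number of distinct speeds.
\item[(b)] One fastest machine may exceed its capacity by $O(\eps^{-5})$ jobs, all other capacities are respected, and the running time is $f(\eps)\cdot|I|^{O(1)}$.
\end{enumerate}
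\end{theorem}
\begin{proof}
In case (a), let $P$ be the set of all classes, so $|P|\le\kappa$. In case (b), let $P$ be the set of classes $t>L-u$, so $|P|\le u$. Split each class of $P$ into groups according to the value of $\min\{c_i,H+1\}$. The machines of a group have the same heads, and the long machines of a class form one group.

Take the variables and the constraints \eqref{lp:one}--\eqref{lp:area} for all machines. Require a total supply of at least $N_k$ at each level $k$, and maximize $\Phi$. For each group and each head $g$, require the \emph{counter} $\sum_i x_{ig}$, summed over the group, to be an integer. For a correct guess this program is feasible by Lemma \ref{lem:structure}. It has at most $|P|(H+1)^{v+1}$ integer variables, so Lenstra's algorithm \cite{L83} solves it within the claimed time.

The change in Lemma \ref{lem:sorted} preserves the counters, so in an optimal solution every class is sorted. Consider a class of $P$ and a value $r$. The total weight that its long machines give to heads of budget at least $r$ is an integer $\nu$. Since the choice is sorted, this is exactly the whole weight of the first $\nu$ long machines. Thus every long machine uses a single budget. We can therefore distribute the heads integrally within each group according to the counters, so that each long machine keeps its budget and its tail $\sum_g z^{ig}$. The supply does not change.

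Now apply Lemma \ref{lem:round} to all classes. In case (a) no supply is lost. In case (b) supply is lost only at levels $k\le L-u$, and by \eqref{eq:C} at most $C$ is lost at each of them. We restore it by adding $C$ to the first $L-u$ entries of the profile of a fastest machine $i$. This machine is in class $L$, so its area grows by $C\pi_{L-u}\le\eps T_i$. In both cases Lemma \ref{lem:slots} gives makespan at most $(1+5\eps)q^3\opt$, and we rescale $\eps$.
\end{proof}

\section{Ruling out an EPTAS}\label{sec:hard}

\begin{theorem}\label{thm:hard}
If \pr\ has an EPTAS on the instances with $c_i=2$ for all $i$, then $\mathrm{FPT}=\mathrm{W}[1]$.
\end{theorem}

The notation of this section is independent of that of Sections \ref{sec:structure}--\ref{sec:milp}. We reduce from \textsc{Unary Bin Packing}, which asks whether items with positive integer sizes, given in unary, fit into $k$ bins of size $B$. Jansen, Kratsch, Marx and Schlotter \cite{JKMS13} proved that this problem is $\mathrm{W}[1]$-hard with parameter $k$. The instance is trivial unless the total size of the items lies between $B$ and $kB$. By adding items of size one, we may assume that the total size is exactly $D=kB$.

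We first express the packing by equations that link only consecutive stages. We then encode the equations by integer labels of jobs and machines. Finally, we exponentiate the labels, which creates a gap that depends only on $k$.

\paragraph{A system of equations.}
Cut the items into units of size one, and number the units $1,\dots,D$ so that the units of each item are consecutive. For $1\le\tau\le D$ and $1\le b\le k$, introduce variables $x_{\tau b},y_{\tau b}\in\{0,\dots,D\}$. The variable $y_{\tau b}$ will indicate that unit $\tau$ is in bin $b$, and $x_{\tau b}$ will count the units among the first $\tau$ that are in bin $b$. Write $Y_\tau=\sum_b y_{\tau b}$, and define the constants $x_{0b}=0$, $x_{D+1,b}=B$, $y_{D+1,b}=0$ and, separately, $Y_0=Y_{D+1}=1$. The equations are
\begin{align*}
E_{\tau b}:&\quad x_{\tau b}-x_{\tau-1,b}-y_{\tau b}=0&&1\le\tau\le D+1,\\
S_\tau:&\quad \textstyle\sum_b x_{\tau b}=\tau&&1\le\tau\le D,\\
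F_{\tau b}:&\quad y_{\tau b}-y_{\tau-1,b}=0&&\text{if $\tau-1$ and $\tau$ are units of one item.}
\end{align*}
For every other $\tau\in\{1,\dots,D+1\}$, the names $F_{\tau1},\dots,F_{\tau k}$ all denote the single equation $Y_\tau-Y_{\tau-1}=0$.

The $F$-equations say that each unit is in exactly one bin and that the units of an item share a bin. The $E$-equations say that each bin receives $B$ units, and the $S$-equations follow from the others. So the system has an integer solution if and only if the items can be packed. It always has the fractional solution $x_{\tau b}=\tau/k$, $y_{\tau b}=1/k$.

Move the constants to the right, and let $A$ and $\beta$ be the resulting matrix and right-hand side. Each variable appears in exactly three equations, which we call its first, second and third equation.
\begin{center}
\begin{tabular}{c|c|c}
variable&equations&coefficients\\\hline
$x_{\tau b}$&$E_{\tau b},\ S_\tau,\ E_{\tau+1,b}$&$1,\ 1,\ -1$\\
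$y_{\tau b}$&$E_{\tau b},\ F_{\tau b},\ F_{\tau+1,b}$&$-1,\ 1,\ -1$
\end{tabular}
\end{center}
A variable is determined by its first two equations. Give the equations the weights
\[
\alpha_{E_{\tau b}}=2(-1)^\tau,\qquad \alpha_{S_\tau}=-4(-1)^\tau,\qquad \alpha_{F_{\tau b}}=(-1)^\tau .
\]
The table shows that $\alpha^{\top}A=0$. Since a fractional solution exists, also $\alpha^{\top}\beta=0$.

\paragraph{Codes.}
An \emph{object} is a variable or an equation, and its \emph{stage} is its index $\tau$. Each stage has at most $5k$ objects. Let $P$ be a prime with $25k\le P\le50k$, and let $\Gamma=P^5$. By a theorem of Bose and Chowla \cite{BC62}, there are $P$ integers in $[1,\Gamma]$ such that different multisets of five of them have different sums. We can find them in time that depends only on $k$. Give every object $o$ one of these integers as its code $\gamma(o)$, so that the objects of any five consecutive stages have distinct codes. Put
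\[
M=290\,\Gamma,\qquad \varphi(o)=M\cdot\mathrm{stage}(o)+29\,\gamma(o).
\]

\paragraph{Jobs, machines, and their labels.}
Let $Q$ be an equation with $n_Q$ variables, of which $n_Q^-$ have coefficient $-1$. We create $Dn_Q$ \emph{equation jobs} for $Q$. Exactly $\beta_Q+Dn_Q^-$ of them are \emph{marked} and have label $\varphi(Q)+\alpha_Q$, and the others have label $\varphi(Q)$. With $\xi$ ranging over the variables, equation $Q$ is equivalent to
\begin{equation}\label{eq:marked}
\sum_{\xi:\,A_{Q\xi}=1}\xi+\sum_{\xi:\,A_{Q\xi}=-1}(D-\xi)=\beta_Q+Dn_Q^- .
\end{equation}
Substituting the fractional solution shows that the number of marked jobs does lie between $0$ and $Dn_Q$.

Let $\xi$ be a variable of $Q$. A job of $Q$ \emph{shows} $1$ to $\xi$ if it is marked and $A_{Q\xi}=1$, or if it is unmarked and $A_{Q\xi}=-1$. Otherwise it shows $0$ to $\xi$. For $s\in\{0,1\}$, let $u_s,v_s,w_s$ be the labels of the jobs that show $s$ to $\xi$ in its first, second and third equation, respectively. The differences $u_1-u_0$, $v_1-v_0$ and $w_1-w_0$ are the three numbers $\alpha_QA_{Q\xi}$. Hence
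\begin{equation}\label{eq:diff}
u_1-u_0,\quad v_1-v_0,\quad w_1-w_0\quad\text{are non-zero and sum to zero.}
\end{equation}
Let $q_s=u_s+v_s-\varphi(\xi)$. For each variable $\xi$ we create
\begin{itemize}
\item $D$ \emph{filler jobs} with label $\varphi(\xi)$;
\item for each $s$, $D$ \emph{pairing jobs} with label $q_s$ and $D$ \emph{pairing machines} with label $u_s+v_s$;
\item $D$ \emph{main machines} with label $q_0+w_0$, which equals $q_1+w_1$ by \eqref{eq:diff}.
\end{itemize}
There are exactly twice as many jobs as machines.

The total label of the jobs equals the total label of the machines. Indeed, the labels of the machines of $\xi$ exceed those of its filler and pairing jobs by $D(u_0+v_0+w_0)$ in total. Summing over the variables gives $\sum_Q D(n_Q\varphi(Q)+n_Q^-\alpha_Q)$. This is the total label of the equation jobs, because $\alpha^{\top}\beta=0$.

The stage of a job is the stage of the object for which it was created. A variable has the same stage as its first two equations. So the label of a job of stage $\tau$ differs from $M\tau$ by at most $58\Gamma+8\le M/4$.

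\paragraph{Sizes and speeds.}
Let $\Delta=2M$, $\rho=1+1/(2\Delta^2)$ and $\theta=\ln\rho$, so that $1/(4\Delta^2)\le\theta\le1/(2\Delta^2)$. A job with label $z$ has size $\rho^{2z}$. A machine with label $t$ has speed $2\rho^t$ and capacity $2$. The encoding length of this instance is polynomial in $k$ and $D$.

In a feasible schedule every machine has exactly two jobs. If their labels are $z$ and $z'$ and the label of the machine is $t$, then its load is
\begin{equation}\label{eq:load}
\frac{\rho^{2z}+\rho^{2z'}}{2\rho^t}=\rho^{\,z+z'-t}\cosh\bigl((z-z')\theta\bigr).
\end{equation}

\begin{lemma}\label{lem:yes}
If the system has an integer solution, then $\opt\le\cosh(\Delta\theta)$.
\end{lemma}
\begin{proof}
For a variable $\xi$, let $\xi_1$ be its value and let $\xi_0=D-\xi_1$. For each $s$, give the pair $(q_s,w_s)$ to $\xi_s$ of its main machines. Give the pair $(u_s,v_s)$ to $\xi_s$ of its pairing machines with label $u_s+v_s$. Give a job $q_s$ and a filler to each of the other $D-\xi_s$ pairing machines with that label.

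This uses all filler and pairing jobs, and by \eqref{eq:marked} it uses exactly the available equation jobs. On every machine $z+z'=t$. The stages of the two jobs differ by at most one, so $|z-z'|\le3M/2\le\Delta$. The claim follows from \eqref{eq:load}.
\end{proof}

\begin{lemma}\label{lem:no}
If $\opt<\cosh(2\Delta\theta)$, then the system has an integer solution.
\end{lemma}
\begin{proof}
Consider an optimal schedule. We have $\cosh(2\Delta\theta)\le\exp(2\Delta^2\theta^2)\le\rho$. Labels are integers, so \eqref{eq:load} gives $z+z'\le t$ on every machine. The total labels are equal, and therefore $z+z'=t$ on every machine. Using \eqref{eq:load} again, we get $|z-z'|<2\Delta=4M$.

Fix a machine of a variable $\xi$ of stage $\tau$. Then $|t/2-M\tau|\le3M/4$, and both $z$ and $z'$ are at distance less than $2M$ from $t/2$. It follows that the stages of the two jobs lie in $\{\tau-2,\dots,\tau+2\}$.

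By definition, each label is a signed sum of values of $\varphi$ plus an offset formed from the weights $\alpha$. For a job there are at most three terms, their signs sum to $1$, and the offset has absolute value at most $8$. For a machine there are at most four terms, their signs sum to $2$, and the offset has absolute value at most $12$. Collecting terms gives
\[
0=z+z'-t=\sum_o\mu_o\varphi(o)+\omega,\qquad \sum_o|\mu_o|\le10,\quad\sum_o\mu_o=0,\quad|\omega|\le28 .
\]
Every $\varphi(o)$ is divisible by $29$, so $\omega=0$. Then $29\sum_o\mu_o\gamma(o)$ is a multiple of $M$ with absolute value at most $145\Gamma<M$, so it is zero. The positive and the negative coefficients thus describe two multisets of codes with equal sums and equal cardinalities, at most five. Pad both with copies of one code to cardinality five. By the choice of the codes, the two multisets are equal. The objects involved lie in five consecutive stages and so have distinct codes. Hence $\mu_o=0$ for every object $o$.

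We can now identify the two jobs. Suppose first that the machine is a main machine. The only variable term of its label is $-\varphi(\xi)$. So it holds a pairing job of $\xi$ and an equation job, and the latter must belong to the third equation of $\xi$. By \eqref{eq:diff}, $q_a+w_b=q_0+w_0$ only if $a=b$. The machine therefore holds $(q_0,w_0)$ or $(q_1,w_1)$.

Suppose next that it is a pairing machine with label $u_s+v_s$. This label has no variable term, which leaves two possibilities.
\begin{itemize}
\item It holds a job of the first and a job of the second equation of $\xi$. By \eqref{eq:diff}, $u_a+v_b=u_s+v_s$ only if $a=b=s$.
\item It holds a filler and a pairing job of one variable. That variable has the same first two equations as $\xi$, so it is $\xi$. Since $q_0\ne q_1$ by \eqref{eq:diff}, the pairing job has label $q_s$.
\end{itemize}

Let $\xi_s$ be the number of main machines of $\xi$ that hold $(q_s,w_s)$, so $\xi_0+\xi_1=D$. The other $D-\xi_s$ pairing jobs with label $q_s$ are on pairing machines of $\xi$ with label $u_s+v_s$. The remaining $\xi_s$ of these machines hold $(u_s,v_s)$. Hence, from each of its three equations, the machines of $\xi$ hold exactly $\xi_s$ jobs that show $s$ to $\xi$. Give $\xi$ the value $\xi_1$. Counting the marked jobs of each equation now yields \eqref{eq:marked}.
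\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hard}]
Since $\Delta\theta\ge1/(4\Delta)$, we have
\[
\cosh(2\Delta\theta)\ge\cosh^2(\Delta\theta)\ge\Bigl(1+\frac1{32\Delta^2}\Bigr)\cosh(\Delta\theta).
\]
Run the EPTAS with $\eps=1/(33\Delta^2)$, which depends only on $k$. By Lemmas \ref{lem:yes} and \ref{lem:no}, the items can be packed if and only if the returned makespan is smaller than the rational number $\cosh(2\Delta\theta)=(\rho^{2\Delta}+\rho^{-2\Delta})/2$. This is a fixed-parameter algorithm for \textsc{Unary Bin Packing}.
\end{proof}

\end{document}
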